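# Prime ℚ-Fano threefolds of codimension four: existence and classification in the last class

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Graded Ring Database lists 145 numerical classes of prime ℚ-Fano threefolds anticanonically embedded in codimension four. After Takagi's work, existence was open for exactly one of them, No. 166. We construct prime quasi-smooth threefolds in this class from an explicit 10-dimensional key variety, so all 145 classes occur. We also prove that every ℚ-Fano threefold in the class arises from this construction. The quasi-smooth ones form a single irreducible family with 14 moduli, and all of them are prime, birationally superrigid and K-stable. The proofs use no computer calculation.

## 1. Introduction

We work over $\mathbb C$. A *ℚ-Fano threefold* is a normal projective threefold $X$ with terminal singularities and $-K_X$ ample. It is *prime* if $-K_X$ generates the group of ℚ-Cartier Weil divisors modulo numerical equivalence. It is *quasi-smooth* if the spectrum of its anticanonical ring $\bigoplus_n H^0(X,-nK_X)$ is smooth outside the vertex.

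### Previous results

The database [GRDB] has 145 numerical classes of anticanonical codimension four. Brown, Kerber and Reid [BKR] constructed ℚ-Fano threefolds in 116 of them by unprojection. Coughlan and Ducat [CD] constructed prime examples in many classes from cluster varieties. The main theorem of Takagi's paper [T1] gives prime quasi-smooth examples in $23+8$ classes, as weighted complete intersections in two key varieties.

Together with the other results collected in [T1, §§1.2–1.3], including [T2] for No. 12960, this realises 144 of the 145 classes by prime ℚ-Fano threefolds. The exception is No. 166, whose existence is recorded as unknown in [O] and [T1]. Okada [O] proved that a quasi-smooth prime threefold in this class would be birationally superrigid. I know of no later progress on its existence.

### New results

Put
$$S=\mathbb C[x_1,x_2,y_1,y_2,z_1,z_2,w_1,w_2],\qquad \deg(x_i,y_i,z_i,w_i)=(2,3,4,5).$$
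A ℚ-Fano threefold is *of type 166* if its anticanonical ring is a Gorenstein graded quotient of $S$, its degree is $(-K_X)^3=\frac16$, and its basket is
$$\{\,11\times\tfrac12(1,1,1),\ \tfrac13(1,1,2)\,\}.$$
These are the data of No. 166; see [O, §3.2]. In particular $|-K_X|=\emptyset$. The definition does not assume that $X$ is quasi-smooth, ℚ-factorial or prime. By orbifold Riemann–Roch [R], the degree and basket determine the Hilbert series, which is
$$P(\tau)=\frac{1+2\tau^4+2\tau^5+\tau^9}{(1-\tau^2)^2(1-\tau^3)^2}.\tag{1}$$

In §2 we define explicit graded quotients $R_t$ of $S$, each given by nine equations of degrees $8,8,8,9,9,9,10,10,10$. The parameter $t$ runs over an affine space $T\cong\mathbb A^{32}$. Put $X_t=\operatorname{Proj}R_t$ and $\hat X_t=\operatorname{Spec}R_t$. Let $T^\circ\subset T$ be the set where $\hat X_t\setminus 0$ is smooth of dimension four.

**Theorem.**

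1. *(Existence.) The set $T^\circ$ is nonempty and Zariski open. For $t\in T^\circ$, the variety $X_t$ is a quasi-smooth ℚ-Fano threefold of type 166.*
2. *(Primality.) For every $t\in T^\circ$ we have $\operatorname{Cl}X_t=\mathbb Z\,K_{X_t}$.*
3. *(Classification.) The anticanonical ring of every ℚ-Fano threefold of type 166 is isomorphic to some $R_t$. In particular, the quasi-smooth ones are exactly the $X_t$ with $t\in T^\circ$.*
4. *The quasi-smooth threefolds of type 166 are all diffeomorphic as orbifolds and depend on 14 moduli. Each is birationally superrigid and K-stable.*

Parts 1 and 2, with the earlier results above, complete the existence problem for the list.

**Corollary.** *Each of the 145 codimension four classes in [GRDB] is realised by a prime ℚ-Fano threefold.*

Two topologically distinct families have been expected in each of the 143 classes with nine equations and sixteen syzygies [T3, §1.1]. Parts 3 and 4 show that this expectation fails for No. 166.

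The use of a key variety follows Mukai, [CD] and [T1]. The particular idea here is to view $X$ as a six-sheeted cover of $\mathbb P(2,2,3,3)$. Its three equations of degree 8 turn out to be built from the Hessian of a binary cubic, and they determine the other six.

### Standard facts

**(F1)** Let $R$ be a normal positively graded domain such that $\mathbb C^*$ acts freely in codimension one on $\operatorname{Spec}R$. Then $R=\bigoplus H^0(X,nH)$ for an ample Weil divisor $H$ on $X=\operatorname{Proj}R$. Moreover
$$\operatorname{Cl}R=\operatorname{Cl}X/\mathbb ZH,\qquad \omega_R=\bigoplus H^0(X,K_X+nH);$$
see [W]. The stabiliser of a point over $p\in X$ is $\mu_r$, where $r$ is the Cartier index of $H$ at $p$. A slice to the orbit is the corresponding cyclic cover of $(X,p)$.

**(F2)** Suppose also that $\dim R=4$ and $\omega_R=R(-1)$. Consider a smooth point of $\operatorname{Spec}R$ on an isolated orbit with stabiliser $\mu_3$. The weights on its cotangent space are $(0,1,1,2)$. Indeed, exactly one weight is zero, and their sum is $1$ modulo $3$.

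**(F3)** A terminal point of index $r>1$ contributes at least one point of index $r$ to the basket. If $r=3$ and it contributes exactly one such point, then it is a cyclic quotient singularity [R, §6].

## 2. The key variety

Take fourteen variables with the following degrees:

| variables | $a_0,\dots,a_4$ | $l,y_1,y_2$ | $g_0,\dots,g_3$ | $w_1,w_2$ |
|---|---|---|---|---|
| degree | 2 | 3 | 4 | 5 |

Let $\mathcal K=\operatorname{Spec}\mathcal R\subset\mathbb A^{14}$ be defined by the nine polynomials

$$
\begin{aligned}
A_1={}&g_1^2-g_0g_2-y_1w_1-a_4y_2^2,\\
A_2={}&g_1g_2-g_0g_3-y_1w_2-y_2w_1+a_1y_1^2+a_2y_1y_2+a_3y_2^2,\\
A_3={}&g_2^2-g_1g_3-y_2w_2-a_0y_1^2,\\[4pt]
B_1={}&g_1w_1-g_0w_2-a_2g_1y_1-a_3(g_2y_1+g_1y_2)-a_4(g_3y_1+g_2y_2)-ly_1^2,\\
B_2={}&g_2w_1-g_1w_2+y_1(a_0g_0+a_1g_1)-y_2(a_3g_2+a_4g_3)-ly_1y_2,\\
B_3={}&g_3w_1-g_2w_2+a_0(g_1y_1+g_0y_2)+a_1(g_2y_1+g_1y_2)+a_2g_2y_2-ly_2^2,\\[4pt]
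C_1={}&w_1^2-l(g_1y_1-g_0y_2)-a_0g_0^2-g_1(a_1g_0+a_2g_1+a_3g_2+a_4g_3)\\
&-y_2(a_3w_1+a_4w_2)+a_4y_2(a_1y_1+a_2y_2),\\
C_2={}&w_1w_2-l(g_2y_1-g_1y_2)-a_0g_0g_1-a_1g_1^2-a_2g_1g_2-a_3g_2^2-a_4g_2g_3-a_0a_4y_1y_2,\\
C_3={}&w_2^2-l(g_3y_1-g_2y_2)-a_4g_3^2-g_2(a_0g_0+a_1g_1+a_2g_2+a_3g_3)\\
&-y_1(a_0w_1+a_1w_2)+a_0y_1(a_2y_1+a_3y_2).
\end{aligned}
$$

The involution
$$\sigma:\quad a_i\leftrightarrow a_{4-i},\quad g_j\leftrightarrow g_{3-j},\quad y_1\leftrightarrow y_2,\quad w_1\leftrightarrow w_2,\quad l\mapsto -l$$
sends $A_i,B_i,C_i$ to $A_{4-i},-B_{4-i},C_{4-i}$. The following polynomial identities hold:

$$
\begin{aligned}
y_2B_1-y_1B_2&=g_2A_1-g_1A_2+g_0A_3,\\
y_2B_2-y_1B_3&=g_3A_1-g_2A_2+g_1A_3,
\end{aligned}\tag{2}
$$

$$
\begin{aligned}
y_1C_1&=g_1B_1-g_0B_2+(a_3y_2-w_1)A_1+a_4y_2A_2,\\
y_1C_2+y_2C_1&=g_2B_1-g_0B_3-(a_1y_1+a_2y_2)A_1-w_1A_2+a_4y_2A_3,\\
y_1C_3+y_2C_2&=g_3B_1-g_1B_3+a_0y_1A_1-w_2A_2-(a_2y_1+a_3y_2)A_3.
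\end{aligned}\tag{3}
$$

The first line of (2) and the first two lines of (3) are checked by expanding. The other two follow by applying $\sigma$.

**Proposition 2.1.**

1. *The projection $y:\mathcal K\setminus\{y=0\}\to\mathbb A^2\setminus0$ is Zariski locally trivial with fibre $\mathbb A^8$.*
2. *The ring $\mathcal R$ is free over $\mathcal P=\mathbb C[a_0,\dots,a_4,l,y_1,y_2,g_0,g_3]$, with basis $1,g_1,g_2,w_1,w_2,g_1w_2$. It is a Gorenstein domain of dimension 10, and $\{y=0\}$ has codimension two in $\mathcal K$.*

*Proof.* After inverting $y_1$, the identities (2) and (3) show that $A_1,A_2,A_3,B_1$ generate the ideal. These four equations can be solved successively for $w_1,w_2,a_0,l$. Hence
$$\mathcal R[y_1^{-1}]=\mathbb C[y_1^{\pm1},y_2,g_0,g_1,g_2,g_3,a_1,a_2,a_3,a_4].\tag{4}$$
Together with $\sigma$, this proves the first assertion.

Modulo the variables of $\mathcal P$, the ring $\mathcal R$ becomes
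$$\mathbb C[g_1,g_2,w_1,w_2]\big/\big((g_1,g_2)^2,\ (w_1,w_2)^2,\ g_1w_1,\ g_2w_2,\ g_2w_1-g_1w_2\big).$$
This ring has the six stated elements as a basis, and its socle is spanned by $g_1w_2$. By the graded Nakayama lemma, the six elements define a surjection $\mathcal P^6\to\mathcal R$.

By (4), $\mathcal P[y_1^{-1}]\to\mathcal R[y_1^{-1}]$ is a finite map of regular domains of dimension 10, so it is flat. Over the point where $y_1=1$ and the other nine variables vanish, its fibre is $\mathbb C[g_1,g_2]/(g_1^3,g_2^2)$, of length six. Thus $\mathcal P^6\to\mathcal R$ is an isomorphism after inverting $y_1$, and is therefore injective.

So $\mathcal R$ is free over $\mathcal P$. It is Gorenstein because its fibre over the origin is, and it is a domain because it embeds in (4). The codimension statement follows from finiteness and flatness. ∎

Now put
$$T=S_2^{\,5}\times S_3\times S_4^{\,4},\qquad \dim T=10+2+20=32.$$
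For $t=(\alpha_0,\dots,\alpha_4;\lambda;\gamma_0,\dots,\gamma_3)\in T$, let $R_t$ be the quotient of $S$ by the nine polynomials after the substitution
$$a_i=\alpha_i,\qquad l=\lambda,\qquad g_j=\gamma_j.\tag{5}$$

Thus $\hat X_t$ is cut out by the ten homogeneous equations (5) in the 14-dimensional Gorenstein variety
$$V=\mathcal K\times\mathbb A^4_{x_1,x_2,z_1,z_2}.$$
In particular, every component of $\hat X_t$ has dimension at least four. For general $t$ one can eliminate $x$ and $z$. In the notation of [T1] this gives
$$X_t=\operatorname{Proj}\mathcal R\cap(2)^3\cap(3)\cap(4)^2\subset\mathbb P(2^5,3^3,4^4,5^2).$$

**Lemma 2.2.** *If $\dim R_t=4$, then (5) is a regular sequence, $R_t$ is Gorenstein with Hilbert series (1), and $\omega_{R_t}=R_t(-1)$.*

*Proof.* The sequence is regular because $V$ is Cohen–Macaulay. By Proposition 2.1, the Hilbert series of $V$ is
$$\frac{1+2\tau^4+2\tau^5+\tau^9}{(1-\tau^2)^7(1-\tau^3)^3(1-\tau^4)^4}.$$
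Multiplying by $(1-\tau^2)^5(1-\tau^3)(1-\tau^4)^4$ gives (1). This rational function has degree $-1$, which determines the canonical module. ∎

## 3. Existence

Let $T'\subset T$ be the affine subspace where
$$(\gamma_0,\gamma_1,\gamma_2,\gamma_3)=(q_0(x),\,z_1,\,z_2,\,q_3(x))$$
for quadratic forms $q_0,q_3$. For $t\in T'$ we have $R_t=\mathcal R\otimes_{\mathcal P}\mathbb C[x,y]$. So $\hat X_t$ is finite and flat over $\mathbb A^4_{x,y}$, and the vertex is its only point with $x=y=0$. The involution $\sigma$ preserves this family. Put
$$\Phi(x;s_0,s_1)=\sum_{i=0}^4\alpha_i(x)\,s_0^{4-i}s_1^i.$$
This is an arbitrary form of bidegree $(1,4)$.

**Proposition 3.1.** *For general $t\in T'$, the punctured cone $\hat X_t\setminus0$ is smooth. The $\mathbb C^*$-action on it is free, except for eleven orbits with stabiliser $\mu_2$ and one orbit with stabiliser $\mu_3$.*

*Proof.* We treat three loci in turn.

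*(a) The locus $x\ne0$, $y\ne0$.* Consider the map
$$T'\times(\mathbb A^2\setminus0)^2\to\operatorname{Spec}\mathcal P,\qquad (t,x,y)\mapsto\big(\alpha(x),\lambda(y),y,q_0(x),q_3(x)\big).$$
It is smooth, since varying $t$ moves the coordinates $a_i,l,g_0,g_3$ arbitrarily. Hence the total space of these loci, as $t$ varies, is smooth over $\mathcal K\setminus\{y=0\}$. The latter is smooth by Proposition 2.1. By generic smoothness, the fibre over a general $t$ is smooth.

*(b) The locus $x\ne0$, $y=0$.* We may assume that $q_0q_3$ has four distinct roots. Then the curve
$$E=\{s_0^3q_3(x)=s_1^3q_0(x)\}\subset\mathbb P^1_x\times\mathbb P^1_s$$
of bidegree $(2,3)$ is smooth. A general $\Phi$ cuts $E$ transversally in $2\cdot4+3\cdot1=11$ points, and $q_0q_3\neq0$ at all of them.

By symmetry it suffices to work where $q_0\ne0$. Write $z_1=q_0s$ and $w_1=q_0u$. On $y=0$, the equations $A_1,B_1,A_2,C_1$ become
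$$z_2=q_0s^2,\qquad w_2=q_0su,\qquad q_3=q_0s^3,\qquad u^2=\Phi(x;1,s).\tag{6}$$
Given the first three, $A_3,B_2,B_3$ vanish, while $C_2=sC_1$ and $C_3=s^2C_1$. So (6) defines the scheme $\hat X_t\cap\{y=0\}$ on this chart.

It is the double cover of a $\mathbb C^*$-bundle over an open subset of $E$, obtained by taking the square root of a function with simple zeros. It is therefore a smooth surface. This surface is cut out by two functions on the fourfold $\hat X_t$, so $\hat X_t$ is smooth along it.

*(c) The locus $x=0$, $y\ne0$.* Write $\lambda=\lambda_1y_1+\lambda_2y_2$ and $\Phi(x;y)=x_1\phi_1(y)+x_2\phi_2(y)$. We may assume that $\lambda_1\lambda_2\ne0$ and that $\phi_1,\phi_2$ are coprime.

By symmetry assume $y_1\neq0$, and eliminate $w_1,w_2$ using $A_1,A_2$. As in the proof of (4), $\hat X_t$ is then defined by
$$G=y_2^2A_1-y_1y_2A_2+y_1^2A_3\qquad\text{and}\qquad G'=y_1B_1.$$
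These satisfy
$$
\begin{aligned}
G&\equiv y_2^2z_1^2-y_1y_2z_1z_2+y_1^2z_2^2-\Phi(x;y) &&\bmod (x_1,x_2)^2,\\
G'&\equiv z_1^3-\lambda(y)\,y_1^3 &&\bmod (x_1,x_2).
\end{aligned}
$$
At a point with $x=0$ we have $\partial G'/\partial y_2\ne0$ and $\partial G'/\partial z_2=0$. If $\partial G/\partial z_2\ne0$, the two differentials are independent.

Otherwise $y_2z_1=2y_1z_2$, and then $G=0$ forces $y_2z_1=y_1z_2=0$. At such a point
$$dG=-\phi_1(y)\,dx_1-\phi_2(y)\,dx_2\neq0,$$
which is again independent of $dG'$. This proves smoothness.

*Stabilisers.* A point with nontrivial stabiliser is fixed by $\mu_2$, $\mu_3$ or $\mu_5$.

- A point fixed by $\mu_5$ has $x=y=0$, so it is the vertex.
- A point fixed by $\mu_3$ has $x=z=w=0$. The equations reduce to $\lambda(y)y_iy_j=0$. This gives one orbit, with stabiliser $\mu_3$.
- A point fixed by $\mu_2$ has $y=w=0$. By (6), such orbits correspond to the eleven points of $E\cap\{\Phi=0\}$. Since $x\ne0$, their stabiliser is $\mu_2$. ∎

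*Proof of part 1 of the Theorem.* All components of $\hat X_t$ have dimension at least four. So $t\notin T^\circ$ exactly when the Jacobian matrix of the nine equations has rank less than four at some point of $\hat X_t\setminus0$. This is a closed condition on $t$, because $\operatorname{Proj}S$ is proper. Hence $T^\circ$ is open. It is nonempty by Proposition 3.1, and so it is also connected.

By Lemma 2.2, the family of punctured cones is flat over $T^\circ$, and hence smooth. Its quotient by $\mathbb R_{>0}\subset\mathbb C^*$ is a proper $S^1$-equivariant submersion onto $T^\circ$. By the equivariant Ehresmann theorem, its fibres are equivariantly diffeomorphic. Therefore the description of stabilisers in Proposition 3.1 holds for every $t\in T^\circ$, and the $X_t$ are all diffeomorphic as orbifolds.

Fix $t\in T^\circ$. The ring $R_t$ is Gorenstein of dimension four with an isolated singularity, so it is a normal domain. By (F1) and Lemma 2.2, $-K_{X_t}$ is ample and $R_t$ is the anticanonical ring. The singularities of $X_t$ are eleven points of type $\frac12(1,1,1)$ and, by (F2), one point of type $\frac13(1,1,2)$. These are terminal. Finally, (1) gives $(-K_{X_t})^3=6/(2^2\cdot3^2)=\frac16$. ∎

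## 4. Primality

We need a weighted form of the Lefschetz theorem for open varieties, in the spirit of Hamm and Goresky–MacPherson. It allows the equations to have base points. The proof is the usual one by Artin vanishing and Verdier duality; see [D] for these tools.

**Lemma 4.1.** *Let $V$ be the spectrum of a positively graded domain of dimension $n$, and let $U$ be the smooth locus of $V\setminus0$. Let $Z\subset V$ be the zero set of $c$ homogeneous functions of positive degree, and assume $Z\setminus0\subset U$. Then, for any field $k$, the restriction map*
$$H^i(U,k)\to H^i(Z\setminus0,k)$$
*is an isomorphism for $i\le n-c-2$.*

*Proof.* Put $\bar V=(V\setminus0)/\mathbb C^*$, $\bar Z=(Z\setminus0)/\mathbb C^*$ and $W=\bar V\setminus\bar Z$. Let $\rho:U\to\bar V$ be the projection.

The variety $W$ is a union of $c$ affine open sets of dimension at most $n-1$. By Artin vanishing and Mayer–Vietoris, constructible sheaves on $W$ have no cohomology above degree $n+c-2$. The nonempty fibres of $\rho$ are curves, so $R^j\rho_!k=0$ for $j>2$. Hence $H^m(W,R\rho_!k)=0$ for $m>n+c$. Since $U$ is smooth of dimension $n$, Verdier duality gives
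$$H^i_c(W,R\rho_*k)\cong H^{2n-i}(W,R\rho_!k)^\vee=0\qquad\text{for } i<n-c.$$
As $\bar V$ is compact, it follows that
$$H^i(U,k)=H^i(\bar V,R\rho_*k)\to H^i\big(\bar Z,(R\rho_*k)|_{\bar Z}\big)$$
is an isomorphism for $i\le n-c-2$.

Over the open set $\rho(U)\supset\bar Z$, the map $\rho$ is the trivial $\mathbb R$-bundle $U\to U/\mathbb R_{>0}$ followed by a proper map. Proper base change therefore identifies the last group with $H^i(Z\setminus0,k)$. ∎

*Proof of part 2 of the Theorem.* Take $V=\mathcal K\times\mathbb A^4$ and $Z=\hat X_t$ with $t\in T^\circ$, so that $n=14$ and $c=10$. The smooth scheme $Z\setminus0$ is cut out by a regular sequence, so it lies in $U$. Lemma 4.1 gives
$$H^2(\hat X_t\setminus0,\mathbb F_p)\cong H^2(U,\mathbb F_p)\qquad\text{for every prime }p.$$

By Proposition 2.1, the open set $U'=V\setminus\{y=0\}$ is a locally trivial bundle over $\mathbb A^2\setminus0$ with fibre $\mathbb A^{12}$. It is therefore homotopy equivalent to the 3-sphere. Its complement in the manifold $U$ has complex codimension at least two, so $H^2(U,\mathbb F_p)$ injects into $H^2(U',\mathbb F_p)=0$.

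Thus $H^2(\hat X_t\setminus0,\mathbb F_p)=0$ for all $p$. By the Kummer sequence, the group $\operatorname{Cl}R_t=\operatorname{Pic}(\hat X_t\setminus0)$ is divisible.

On the other hand, $X_t$ has rational singularities and $H^1(X_t,\mathcal O)=0$. A resolution of $X_t$ therefore has finitely generated Picard group, so $\operatorname{Cl}X_t$ and its quotient $\operatorname{Cl}R_t$ are finitely generated. A finitely generated divisible group is zero. By (F1), $\operatorname{Cl}X_t=\mathbb ZK_{X_t}$. ∎

## 5. Classification

We now prove part 3. Let $X$ be any ℚ-Fano threefold of type 166, with anticanonical ring $R=S/I$ and cone $\hat X=\operatorname{Spec}R$. Then $R$ is a normal Gorenstein domain with $\omega_R=R(-1)$. Comparing (1) with the Hilbert series of $S$ gives $I_d=0$ for $d<8$.

### Step 1. The elements $x_1,x_2,y_1,y_2$ form a system of parameters

The weights of $S$ add up to 28. So the minimal free resolution of $R$ is self-dual of length four and ends in $S(-27)$. A minimal generator of $I$ of degree $d$ gives a summand $S(d-27)$ in the third term. All shifts in positive homological degree are at least 8, so $d\le19$.

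In each degree $d\le19$, the equation $4i+5j=d$ has at most one solution in nonnegative integers. Hence the generators of $I$ become bihomogeneous in $(z,w)$ when $x=y=0$.

Suppose that $\hat X\cap\{x=y=0\}$ contains a nonzero point. By bihomogeneity it then contains a nonzero point with $w=0$ or with $z=0$. Such a point has stabiliser $\mu_4$ or $\mu_5$, which contradicts (F1) and (F3). This proves the claim.

Consequently $R$ is free over $\mathbb C[x,y]$, and
$$I\cap(x,y)=(x,y)I.\tag{7}$$
The ring $R/(x,y)$ has Hilbert series $1+2\tau^4+2\tau^5+\tau^9$. We deduce the following.

- A basis of $R$ over $\mathbb C[x,y]$ consists of $1,z_1,z_2,w_1,w_2$ and one element of degree 9.
- The space $I_8$ maps isomorphically onto the quadratic forms in $z$, and $\dim I_9=3$.
- We have $I_{10}=x_1I_8+x_2I_8+\langle C_1',C_2',C_3'\rangle$, where the $C_j'$ reduce to $w_1^2,w_1w_2,w_2^2$ modulo $(x,y)$.

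### Step 2. The terms of $I_8$ involving $y$

A basis of $I_8$ has the form
$$A_i'=Q_i(x,z)-\sum_{k=1}^2L_{ik}(y)\,w_k-D_i(x,y),\qquad i=1,2,3.$$
Here the $Q_i(0,z)$ are a basis of the quadratic forms in $z$, the $L_{ik}$ are linear, and the $D_i$ have bidegree $(1,2)$.

**Claim.** *The $3\times2$ matrix $L(\eta)$ has rank two for every $\eta\in\mathbb C^2\setminus0$.*

Let $F$ be the fibre algebra of $R$ over $(x,y)=(0,\eta)$. It has length six and is $\mathbb Z/3$-graded, with $F_1=\langle z_1,z_2\rangle$ and $F_2=\langle w_1,w_2\rangle$. The relations $A_i'=0$ show that the subspace $F_1^2\subset F_2$ has dimension $\operatorname{rank}L(\eta)$.

Suppose $F_1^2\ne F_2$. The algebra $F/(z_1,z_2)$ is generated by $w_1,w_2$. Its weight one part is zero, so all products $w_iw_j$ vanish in it. Its weight two part is $F_2/F_1^2\ne0$. It follows that $p=(0,\eta,0,0)$ lies on $\hat X$, and that the cotangent space of the local ring $F_p$ has a nonzero part of weight 2.

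The stabiliser of $p$ is $\mu_3$. By (F3) and (F2), $\hat X$ is smooth at $p$, with cotangent weights $(0,1,1,2)$. Now
$$F_p=\mathcal O_{\hat X,p}/(x_1,\,x_2,\,y_1-\eta_1,\,y_2-\eta_2),$$
and these four equations have weights $2,2,0,0$. So both cotangent directions of weight 1 also survive in $F_p$. Thus $F_p$ is an Artinian complete intersection of embedding dimension at least three. Its length is then at least $2^3>6$, a contradiction. This proves the Claim.

By the Claim, $L$ defines an exact sequence of vector bundles on $\mathbb P^1_y$:
$$0\to\mathcal O(-1)^2\to\mathcal O^3\to\mathcal O(2)\to0.$$
It identifies $\mathbb C^3$ with $H^0(\mathcal O(2))$. So it is isomorphic to the evaluation sequence of $\mathcal O(2)$, uniquely up to a scalar. After changing the bases of $I_8$ and $\langle w_1,w_2\rangle$, we may therefore assume
$$Lw=(y_1w_1,\ y_1w_2+y_2w_1,\ y_2w_2).$$

There is a unique way to add bilinear forms in $(x,y)$ to $w_1$ and $w_2$ so that $y_2^2$ divides $D_1$ and $y_1^2$ divides $D_3$. We obtain linear forms $\alpha_i(x)$ with
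$$
\begin{aligned}
A_1'&=Q_1-y_1w_1-\alpha_4y_2^2,\\
A_2'&=Q_2-y_1w_2-y_2w_1+\alpha_1y_1^2+\alpha_2y_1y_2+\alpha_3y_2^2,\\
A_3'&=Q_3-y_2w_2-\alpha_0y_1^2.
\end{aligned}\tag{8}
$$

### Step 3. The triple $Q$ is the Hessian of a binary cubic

We show that there is $\gamma\in S_4^{\,4}$, unique up to sign, such that
$$(Q_1,Q_2,Q_3)=(\gamma_1^2-\gamma_0\gamma_2,\ \ \gamma_1\gamma_2-\gamma_0\gamma_3,\ \ \gamma_2^2-\gamma_1\gamma_3).\tag{9}$$

Put $\mathcal M=\{M\in S_4^{\,3}:\sum M_iQ_i=0\}$. Reduction modulo $x$ maps $\mathcal M$ to the two-dimensional space of linear syzygies of the $Q_i(0,z)$. This map is injective, because the $Q_i$ are linearly independent over $\mathbb C[x]$.

Let $m$ be a linear syzygy of the $Q_i(0,z)$. By (7), $\sum m_iA_i'$ lies in $(x,y)I$. Using the description of $I_{10}$, we obtain an identity
$$\sum M_iA_i'=y_1B'+y_2B''+\sum\xi_j(x)\,C_j',\tag{10}$$
where $M\in S_4^{\,3}$ reduces to $m$ and $B',B''\in I_9$. The terms quadratic in $w$ show that $\xi_j=0$. Setting $y=0$ then gives $M\in\mathcal M$. So $\dim\mathcal M=2$, and every $M\in\mathcal M$ satisfies an identity (10) with $\xi_j=0$.

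For $B\in I_9$, let $B_w\in S_4w_1\oplus S_4w_2$ be the part of $B$ involving $w$. These parts form a vector space $J$ of dimension at most three. The terms of (10) involving $w$ give
$$M_1w_1+M_2w_2=-B'_w\in J,\qquad M_2w_1+M_3w_2=-B''_w\in J.$$
We therefore have a linear map
$$\mathcal M\oplus\mathcal M\to J,\qquad (M,N)\mapsto(M_1+N_2)\,w_1+(M_2+N_3)\,w_2.$$
Since $4>3$, its kernel is nonzero. The kernel consists of the pairs in $\mathcal M\oplus\mathcal M$ of the form
$$M=(\gamma_2,-\gamma_1,\gamma_0),\qquad N=(\gamma_3,-\gamma_2,\gamma_1).\tag{11}$$

Every nonzero pair in the kernel is a basis of $\mathcal M$. Otherwise $M=bM'$ and $N=cM'$, with $M'\in\mathcal M\setminus0$ and constants $(b,c)\ne0$. Then $bM_1'+cM_2'=bM_2'+cM_3'=0$, so $M'$ is a polynomial multiple of $(c^2,-bc,b^2)$. This gives a linear relation among the $Q_i$, which is impossible.

It follows that the kernel is one-dimensional. Indeed, the determinant is a quadratic form on it with no nontrivial zero.

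Take a nonzero pair (11). Modulo $x$, the rows $M,N$ form a Hilbert–Burch matrix for $(z_1,z_2)^2$, so they are independent over the fraction field. Their cross product $N\times M$ is the right side of (9). It is therefore a nonzero rational multiple of $(Q_1,Q_2,Q_3)$.

The $Q_i$ have no common factor, since they have none modulo $x$. Both triples have degree 8, so the multiplier is a constant. Rescaling $\gamma$ gives (9). Conversely, any solution of (9) gives a pair (11) in the kernel, so $\gamma$ is unique up to sign.

### Step 4. The remaining six equations

By (8) and (9), the polynomials $A_i$ vanish in $R$ after the substitution $a=\alpha$, $g=\gamma$. Let $B_i^0\in R$ be obtained from $B_i$ by this substitution together with $l=0$. By (2), in the fraction field of $R$ we have
$$\frac{B_1^0}{y_1^2}=\frac{B_2^0}{y_1y_2}=\frac{B_3^0}{y_2^2}=:\lambda.$$
This function is regular outside the codimension two set $\{y=0\}$. Since $R$ is normal, $\lambda\in R_3=S_3$.

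With $l=\lambda$, all the $B_i$ vanish in $R$. Since $R$ is a domain, (3) shows that all the $C_i$ vanish too. So $t=(\alpha;\lambda;\gamma)$ gives a surjection $R_t\to R$.

In $R_t/(x,y)$, the equations $A_i$ and $C_i$ kill $(z_1,z_2)^2$ and $(w_1,w_2)^2$. Hence $\dim R_t=4$. By Lemma 2.2, $R_t$ and $R$ have the same Hilbert series, so $R_t\cong R$. This proves part 3. ∎

## 6. Rigidity, K-stability and moduli

Let $X=X_t$ with $t\in T^\circ$, and put $H=-K_X$. The diffeomorphism statement in part 4 was proved in §3.

### Birational superrigidity

Okada [O, Theorem 1.2] proves birational superrigidity for every quasi-smooth threefold with the data of No. 166, with equations of degrees $8^3,9^3,10^3$, and with $\operatorname{Cl}X=\mathbb ZK_X$. By parts 1 and 2, this applies to $X$.

### K-stability

We use Zhuang's criterion [Z, Theorem 1.5]. In dimension three it says that a Fano variety of Picard number one is K-stable provided $(X,\frac14D+\frac12M)$ is klt for all

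- effective ℚ-divisors $D\sim_{\mathbb Q}H$, and
- movable boundaries $M\sim_{\mathbb Q}H$, that is, rational multiples of linear systems without fixed components.

We estimate multiplicities by isolating points with divisors, as in Corti–Pukhlikov–Reid [CPR]. Fix $p\in X$, of index $r\in\{1,2,3\}$. Let $\operatorname{ord}$ denote multiplicity on the smooth index one cover at $p$.

**Lemma 6.1.** *If $D_1\sim_{\mathbb Q}d_1H$ and $D_2\sim_{\mathbb Q}d_2H$ are effective and have no common component, then $\operatorname{ord}D_1\cdot\operatorname{ord}D_2\le d_1d_2$.*

*Proof.* By Step 1 of §5, the map $X\to\mathbb P(2,2,3,3)$ is finite. We use it to find a subsystem of $|6H|$ with finite base locus whose members all have order at least $r$.

- If $r=1$, take the forms of degree 6 in $x,y$ that vanish at $p$.
- If $r=2$, then $y(p)=0$, and we choose coordinates with $x_2(p)=0$. Take $\langle x_2^3,y_1^2,y_2^2\rangle$.
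- If $r=3$, then $x(p)=0$, and we choose coordinates with $y_2(p)=0$. On the cover, $y_2$ is $\mu_3$-invariant, so $\operatorname{ord}y_2\ge2$. Take $\langle x_1^3,x_2^3,y_2^2\rangle$.

A general member $D_3$ meets $D_1\cap D_2$ in a finite set. Since $6H^3=1$,
$$d_1d_2=D_1\cdot D_2\cdot D_3\ \ge\ \tfrac1r\operatorname{ord}D_1\operatorname{ord}D_2\operatorname{ord}D_3\ \ge\ \operatorname{ord}D_1\operatorname{ord}D_2.\qquad∎$$

Since $\operatorname{Cl}X=\mathbb ZH$ and $|H|=\emptyset$, all members of the pencils $|2H|$ and $|3H|$ are prime divisors. Choose one member of each through $p$. Any prime divisor $\Gamma\sim dH$ differs from one of these two, so Lemma 6.1 gives $\operatorname{ord}\Gamma\le3d$.

Let $D$ and $M$ be as in the criterion, and put $\delta=\operatorname{ord}D$ and $\nu=\operatorname{ord}M$. We have just shown that $\delta\le3$. Applying Lemma 6.1 to general members of the movable system gives $\nu^2\le1$ and $\delta\nu\le1$.

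If $\delta\le1$, then $\frac\delta4+\frac\nu2\le\frac34$. If $1\le\delta\le3$, then
$$\frac\delta4+\frac\nu2\le\frac\delta4+\frac1{2\delta}\le\frac{11}{12}.$$
A boundary of multiplicity less than one on a smooth germ is klt. The index one cover is étale in codimension one, so $(X,\frac14D+\frac12M)$ is klt at $p$. Hence $X$ is K-stable.

### Moduli

Fix $X$, with anticanonical ring $R$. By the uniqueness statements in §5, the pairs consisting of $t\in T$ and a graded isomorphism $R_t\to R$ correspond to the following free choices:

- a basis $x$ of $R_2$ and a basis $y$ of $R_3$, giving $4+4$ parameters;
- two elements $z_1,z_2$ of the five-dimensional space $R_4$, independent modulo $R_2^2$, giving 10 parameters;
- the scalar in Step 2, giving one parameter, and the sign in Step 3.

These pairs thus form a family of dimension 19.

A K-stable Fano variety has finite automorphism group [BX], so the group of graded automorphisms of $R$ has dimension one. Hence $\{t\in T^\circ:X_t\cong X\}$ has dimension 18 for every $X$, and the number of moduli is $32-18=14$. This completes the proof of the Theorem. ∎
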